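\documentclass[reqno, 11pt]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nfix}{\mathsf{F}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[The natural boundary of the dynamical zeta function]{The natural boundary of the dynamical zeta function for expansive actions by commuting group automorphisms}
\author{Claude}
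\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the natural boundary of Lind's zeta function for every expansive $\Z^d$-action, $d\ge2$, by automorphisms of a compact zero-dimensional group. The group need not be abelian and the action need not be mixing. The boundary is a circle, determined by the growth of periodic points along subgroups whose $(d-1)$th successive minimum tends to infinity. Lind conjectured this with the first minimum in place of the $(d-1)$th. In our setting his conjecture is true for $d=2$ and for mixing actions with $d=3$, but it fails for some actions with $d=3$ and for some mixing actions in every rank $d\ge4$. We obtain the same boundary for all expansive principal actions. Expansiveness cannot be omitted: we construct a mixing $\Z^2$-action on a zero-dimensional abelian group whose zeta function has a branch point as its only singularity on the circle of convergence.
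\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha$ be an action of $\Z^d$ by continuous automorphisms of a compact metrizable group $X$, with $d\ge2$. Write $X^H$ for the group of points fixed by a subgroup $H\subset\Z^d$, and $\cL_d$ for the set of subgroups of finite index. For $\Lambda\in\cL_d$ put $[\Lambda]=|\Z^d/\Lambda|$ and $\nfix(\Lambda)=|X^\Lambda|$. When these counts are finite, Lind~\cite{Lind} attaches to $\alpha$ the \emph{dynamical zeta function}
\[
\zeta_\alpha(z)=\exp\Bigl(\sum_{\Lambda\in\cL_d}\frac{\nfix(\Lambda)}{[\Lambda]}z^{[\Lambda]}\Bigr).
\]
The successive minima $\lambda_1(\Lambda)\le\dots\le\lambda_d(\Lambda)$ for the Euclidean norm give $d$ growth rates of periodic points,
\[
\g_k(\alpha)=\limsup_{\lambda_k(\Lambda)\to\infty}\frac1{[\Lambda]}\log\nfix(\Lambda),
\qquad \g_1(\alpha)\le\dots\le\g_d(\alpha).
\]
The radius of convergence of $\zeta_\alpha$ is $e^{-\g_d(\alpha)}$. Lind's conjecture~\cite[Conj.~7.1]{Lind} (see also~\cite[Sec.~2]{Miles2}) asserts that $\zeta_\alpha$ is meromorphic for $|z|<e^{-\g_1(\alpha)}$ and has the circle $|z|=e^{-\g_1(\alpha)}$ as a natural boundary. For the expansive actions considered here, $\g_1(\alpha)$ is the topological entropy $\h(\alpha)$. By a natural boundary we mean a circle across no point of which there is a meromorphic continuation.

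Miles~\cite{Miles1} proved the conjecture for mixing actions on connected abelian groups of finite dimension. For zero-dimensional abelian groups, Miles and Ward proved it for mixing actions of entropy rank one~\cite[Th.~1.2]{MW} and for mixing expansive $\Z^2$-actions~\cite[Th.~1.4]{MW}. In each of these theorems $\g_1=\g_d$, so the boundary is the circle of convergence. Individual examples with poles inside the boundary appear in~\cite[Ex.~3.3]{Lind} and~\cite[Ex.~4.3]{MW}. There has since been substantial progress on natural boundaries for a single map~\cite{BHN,BGNS}, but we know of no further general result on Lind's conjecture.

Our main result treats all expansive actions on zero-dimensional groups. It shows that the relevant growth rate is $\g_{d-1}$.

\begin{theorem}\label{main}
Let $\alpha$ be an expansive $\Z^d$-action by automorphisms of a compact zero-dimensional group $X$, with $d\ge2$. Then $\zeta_\alpha$ extends to a meromorphic function without zeros on the disc $|z|<e^{-\g_{d-1}(\alpha)}$, and the circle $|z|=e^{-\g_{d-1}(\alpha)}$ is a natural boundary. Moreover, $\g_{d-1}(\alpha)$ is the largest entropy of the action of $\Z^d/H$ on $X^H$, as $H$ ranges over the subgroups of rank at most $d-2$.
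\end{theorem}

This removes from~\cite[Th.~1.4]{MW} the hypotheses that $d=2$, that $\alpha$ is mixing and that $X$ is abelian. The proof also locates all the poles. For the conjecture itself we deduce the following.

\begin{corollary}\label{lind}
For $\alpha$ as in Theorem~\ref{main}, Lind's conjecture holds if and only if $\g_{d-1}(\alpha)=\h(\alpha)$. This is always so if $d=2$, or if $d=3$ and $\alpha$ is mixing. It fails for some actions with $d=3$, and for some mixing actions for each $d\ge4$.
\end{corollary}

Without expansiveness no choice of radius repairs the conjecture, even for mixing actions of $\Z^2$.

\begin{theorem}\label{wild}
There is a mixing $\Z^2$-action $\alpha$ by automorphisms of a compact abelian zero-dimensional group, with all $\nfix(\Lambda)$ finite, such that
\[
\zeta_\alpha(z)=(1-2z)^{-1/2}e^{E(z)}
\]
for a function $E$ holomorphic on $|z|<2^{-9/10}$.
\end{theorem}

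The corrected statement is not peculiar to zero-dimensional groups. Let $R_d=\Z[u_1^{\pm1},\dots,u_d^{\pm1}]$. The \emph{principal action} defined by $f\in R_d$ is the action dual to the module $R_d/(f)$. It is expansive exactly when $f$ has no zero with $|u_1|=\dots=|u_d|=1$; see~\cite[Sec.~6]{Schmidt}.

\begin{theorem}\label{principal}
Let $\alpha$ be an expansive principal $\Z^d$-action, with $d\ge2$. Then $\zeta_\alpha$ is meromorphic for $|z|<e^{-\g_{d-1}(\alpha)}$, and the circle $|z|=e^{-\g_{d-1}(\alpha)}$ is a natural boundary. In particular, Lind's conjecture holds for these actions when $d=2$.
\end{theorem}

This yields mixing expansive counterexamples to the conjecture on connected groups for every $d\ge3$ (Example~\ref{connected}). We do not know whether the conclusion of Theorem~\ref{principal} holds for every expansive action on a compact abelian group.

The proof of Theorem~\ref{main} treats entropy and periodic point counts as values of one function on the compact space of all subgroups of $\Z^d$. A divisibility property (Proposition~\ref{divisibility}) shows that this function has a local minimum at every point. As a result, either poles accumulate on the whole boundary, or the behaviour there is that of a power series with integer coefficients. In the second case we borrow from~\cite[Sec.~5]{MW} the idea of applying the P\'olya--Carlson theorem to a rescaled logarithmic derivative, and we exclude rationality by a congruence.

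Section~\ref{subgroups} describes the space of subgroups and gives the meromorphic continuation. Section~\ref{periodic} contains the periodic point counts. Theorem~\ref{main} and Corollary~\ref{lind} are proved in Section~\ref{zerodim}, Theorem~\ref{wild} in Section~\ref{nonexp}, and Theorem~\ref{principal} in Section~\ref{princ}.

\section{The space of subgroups}\label{subgroups}

Let $\cS$ be the set of all subgroups of $\Z^d$, with the compact topology inherited from $\{0,1\}^{\Z^d}$. If $\Z^d/H\cong\Z^k\oplus T$ with $T$ finite, we call $k$ the \emph{corank} of $H$ and write $t(H)=|T|$. Put
\[
\cU(H)=\{K\in\cS: K\supset H\text{ and }K/H\text{ is torsion-free}\}.
\]
Let $s_k(n)$ be the number of subgroups of index $n$ in $\Z^k$, taken to be $0$ if $n$ is not an integer. Hermite normal form gives $s_1(n)=1$ and
\begin{equation}\label{hermite}
s_k(n)=\sum_{ij=n}s_{k-1}(i)j^{k-1},
\end{equation}
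so $n^{k-1}\le s_k(n)=O(n^{k-1+\varepsilon})$ for positive integers $n$ and any $\varepsilon>0$.

\begin{lemma}\label{neighbourhood}
Let $H$ have corank $k$ and put $t=t(H)$. Then $\cU(H)$ is a compact open neighbourhood of $H$, and its other members have corank less than $k$. If $k\ge1$, it contains exactly $t^ks_k(n/t)$ subgroups of index $n$.
\end{lemma}

\begin{proof}
A subgroup lies in $\cU(H)$ exactly when it contains a given finite generating set of $H$ and omits given representatives of the non-zero torsion elements of $\Z^d/H$. So $\cU(H)$ is open and closed. Its members other than $H$ clearly have larger rank. The torsion-free subgroups of index $n$ in $\Z^k\oplus T$ are the graphs of the homomorphisms $L\to T$, where $L\subset\Z^k$ has index $n/t$.
\end{proof}

Hence the subgroups of corank at least $k$ form a compact set, in which those of corank $k$ are isolated. Also $\cL_d$ is dense, since $H+j!\,\Z^d\to H$ as $j\to\infty$. A sequence in $\cL_d$ has $\lambda_k\to\infty$ if and only if no $k$ independent vectors lie together in infinitely many of its terms, that is, if and only if all its limit points have rank less than $k$. Consider the following condition on $\alpha$.
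\begin{itemize}
\item[(C)] The map $\Lambda\mapsto[\Lambda]^{-1}\log\nfix(\Lambda)$ extends to a continuous function $\h:\cS\to\mathbb{R}$.
\end{itemize}
If (C) holds, the preceding remarks give
\begin{equation}\label{rates}
\g_k(\alpha)=\max\{\h(H):\rank H<k\}.
\end{equation}
From now on $\g$ denotes $\g_{d-1}(\alpha)$, the maximum of $\h$ over the subgroups of corank at least $2$. For $H$ of corank one, set
\[
\zeta_H(z)=\exp\Bigl(\sum_{\Lambda\in\cU(H)\cap\cL_d}\frac{\nfix(\Lambda)}{[\Lambda]}z^{[\Lambda]}\Bigr).
\]
Factors of this kind, with $H$ in a fixed line, are used for two-dimensional shifts of finite type by Ban, Hu, Lin and Lin~\cite{BHLL}; a similar grouping of terms occurs in~\cite[Ex.~4.3]{MW}.

\begin{proposition}\label{continuation}
Assume \textup{(C)} and let $\varepsilon>0$. The set $\cH_\varepsilon$ of subgroups $H$ of corank one with $\h(H)\ge\g+\varepsilon$ is finite, and $\zeta_\alpha/\prod_{H\in\cH_\varepsilon}\zeta_H$ extends to a holomorphic function without zeros on $|z|<e^{-\g-\varepsilon}$.
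\end{proposition}

\begin{proof}
The compact set $\mathcal K=\{\h\ge\g+\varepsilon\}$ consists of subgroups of corank at most one. Cover it by finitely many sets $\cU(H)$ with $H\in\mathcal K$. By Lemma~\ref{neighbourhood}, $\cH_\varepsilon$ is finite and all but finitely many members of $\mathcal K$ lie in $\bigcup_{H\in\cH_\varepsilon}\cU(H)$. If $H\ne H'$ have corank one, then $\cU(H)\cap\cU(H')$ is a compact set of isolated points, so it is finite. Therefore $\log\zeta_\alpha-\sum_{H\in\cH_\varepsilon}\log\zeta_H$ is a polynomial plus a sum over subgroups with $\nfix(\Lambda)<e^{(\g+\varepsilon)[\Lambda]}$. That sum converges for $|z|<e^{-\g-\varepsilon}$.
\end{proof}

We also need a local form of the familiar Gauss--Dold congruences. For $\cV\subset\cS$, write
\[
a_n(\cV)=\sum_{\Lambda\in\cV,\ [\Lambda]=n}\nfix(\Lambda).
\]

\begin{lemma}\label{congruence}
Let $\cV$ be open and closed. For each sufficiently large $n$, we have $a_{n\ell}(\cV)\equiv a_n(\cV)\pmod\ell$ for all but finitely many primes $\ell$.
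\end{lemma}

\begin{proof}
The indicator function of $\cV$ depends on finitely many coordinates of $\{0,1\}^{\Z^d}$, so it is an integer polynomial in them. By linearity we may assume that $\cV=\{K:K\supset J\}$ for a subgroup $J$. If $J$ has finite index, both sides vanish for $n>[J]$.

Suppose that $J$ has corank $k\ge1$ and that $\ell\nmid nt(J)$. Each $\Lambda$ of index $n\ell$ lies in a unique $\Lambda'$ of index $n$. The group $\Lambda'/\Lambda$ of order $\ell$ acts on $X^\Lambda$ with fixed set $X^{\Lambda'}$, so $\nfix(\Lambda)\equiv\nfix(\Lambda')\pmod\ell$. If $\Lambda\in\cV$ then $\Lambda'\in\cV$. Conversely, the number of $\Lambda\in\cV$ belonging to a given $\Lambda'\in\cV$ is the number of subgroups of index $\ell$ in $\Lambda'/J$. This is $1+\ell+\dots+\ell^{k-1}\equiv1\pmod\ell$.
\end{proof}

\section{Periodic points}\label{periodic}

In this section $\alpha$ is expansive and $X$ is zero-dimensional. A \emph{group shift} over a finitely generated abelian group $G$ is a closed shift-invariant subgroup $Y\subset A^G$, where $A$ is a finite group. For $B\subset G$, let $Y_B$ be the group of restrictions to $B$ of points of $Y$.

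As in~\cite{KS}, choose an open normal subgroup $N$ of $X$ inside an expansive neighbourhood of the identity, and put $A=X/N$. Reading orbits modulo $N$ identifies $X$ with a group shift over $\Z^d$. Each $X^H$ is then a group shift over $\Z^d/H$.

The first two lemmas are variants of results of Kitchens~\cite{Kitchens}. We give proofs because we need to keep track of divisibility and of torsion in $G$.

\begin{lemma}\label{boxes}
Let $Y$ be a group shift over $\Z^k\oplus T$, with $T$ finite. There is a positive integer $m=m(Y)$ such that $m^{|B|}$ divides $|Y_{B\times T}|$ for every finite $B\subset\Z^k$, and
\[
|Y_{[0,r)^k\times T}|=m^{r^k}e^{O(r^{k-1})}.
\]
\end{lemma}

\begin{proof}
If $k=0$, take $m=|Y|$. Otherwise replace $A$ by $A^T$, so that $T$ is trivial. Let $P$ be the set of lexicographically negative elements of $\Z^k$. For finite $S\subset P$, let $A(S)=\{y_0:y\in Y,\ y|_S=1\}$. These subgroups of $A$ decrease as $S$ increases. So there is a finite $S_0$ such that $A(S_0)\subset A(S)$ for all $S$, with equality when $S\supset S_0$. Put $m=|A(S_0)|$. Adding the points of $B$ in lexicographic order gives
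\begin{equation}\label{chain}
|Y_B|=\prod_{b\in B}|A((B-b)\cap P)|.
\end{equation}
Every factor is a multiple of $m$ and is at most $|A|$. If $B=[0,r)^k$, all but $O(r^{k-1})$ of the factors equal $m$.
\end{proof}

Thus the action of $\Z^k\oplus T$ on $Y$ has entropy $|T|^{-1}\log m(Y)$; in particular $m(Y)$ does not depend on the chosen splitting. Since $|Y_{[0,r)^k\times T}|/m^{r^k}$ is an integer, for every prime $p$ the $p$-adic valuation satisfies
\begin{equation}\label{valuation}
\nu_p(|Y_{[0,r)^k\times T}|)=r^k\nu_p(m)+O(r^{k-1}).
\end{equation}
For $H\in\cS$ define
\[
m(H)=m(X^H),\qquad \h(H)=\frac{\log m(H)}{t(H)}.
\]
Then $\h(H)\le\log|A|$ is the entropy of the action of $\Z^d/H$ on $X^H$. In particular $\h(\{0\})=\h(\alpha)$. For $\Lambda\in\cL_d$ we have $m(\Lambda)=\nfix(\Lambda)$ and $t(\Lambda)=[\Lambda]$.

\begin{lemma}\label{rankone}
Let $Y$ be a group shift over $\Z\mathbf e\oplus T$, with $T$ finite. There is a finite quotient $Q$ of $Y$ by a closed invariant normal subgroup such that, for all $\mathbf v=n\mathbf e+w$ with $n\ge1$ and $w\in T$, the groups of points fixed by $\mathbf v$ satisfy
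\[
|Y^{\mathbf v}|=m(Y)^n\,|Q^{\mathbf v}|.
\]
\end{lemma}

\begin{proof}
Put $m=m(Y)$ and choose $L\ge1$ with $S_0\subset[-L,0)$ in the preceding proof. Form the directed graph with vertex group $V=Y_{[0,L)\times T}$ and edge group $Y_{[0,L]\times T}\subset V\times V$, each block joining its initial and final sub-blocks. The source and target maps are surjective homomorphisms, so by~\eqref{chain} all in-degrees and out-degrees equal $m$. The number of paths of length $j$ is $|V|m^j$, which is $|Y_{[0,L+j)\times T}|$ by~\eqref{chain}. Hence $Y$ is the group of all bi-infinite paths. The group $T$ acts on the graph through automorphisms of $V$.

Since in-degrees equal out-degrees, each component of the graph is strongly connected. Let $V_0$ be the component of $1$. There is a loop at $1$, so for all large $j$ the set $V_0$ consists of the endpoints of the paths of length $j$ starting at $1$. These paths form a normal subgroup of the group of all paths of length $j$, so $V_0$ is normal in $V$. It is also $T$-invariant. An edge starts in $V_0$ if and only if it ends in $V_0$. The edge group therefore induces an automorphism $\theta$ of $Q=V/V_0$. Sending a path to the class of its vertex at time $0$ makes $Q$ a quotient of $Y$, on which $\mathbf e$ acts as $\theta$.

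Define $W:\mathbb{C}^V\to\mathbb{C}^V$ by $W\phi(x)=\sum_{x\to x'}\phi(x')$. On the subspace $\mathbb{C}^Q$ of functions constant on cosets of $V_0$, we have $W\phi=m\,\phi\circ\theta$. The paths of length $j$ from $x$ form a coset of those from $1$. So for large $j$ their endpoints are equidistributed on $\theta^j(xV_0)$, and $W^j$ maps $\mathbb{C}^V$ into $\mathbb{C}^Q$. The operator $w^*\phi=\phi\circ w$ commutes with $W$ and preserves $\mathbb{C}^Q$. Thus $W^nw^*$ is nilpotent on $\mathbb{C}^V/\mathbb{C}^Q$, and
\[
|Y^{\mathbf v}|=\operatorname{tr}(W^nw^*)=\operatorname{tr}(W^nw^*|_{\mathbb{C}^Q})=m^n|Q^{\mathbf v}|.\qedhere
\]
\end{proof}

\begin{corollary}\label{factor}
Let $H$ have corank one, write $\Z^d/H=\Z\mathbf e\oplus T$, and let $Q$ be given by Lemma~\ref{rankone} for $Y=X^H$. Then
\[
\zeta_H(z)=\prod_\gamma\Bigl(1-(e^{\h(H)}z)^{t(H)|\gamma|}\Bigr)^{-1},
\]
where $\gamma$ runs over the cycles of $\mathbf e$ on the set of $T$-orbits in $Q$. In particular, $\zeta_H$ is rational, has no zeros, and has a pole wherever $(e^{\h(H)}z)^{t(H)}=1$.
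\end{corollary}

\begin{proof}
The subgroups in $\cU(H)\cap\cL_d$ correspond bijectively to the elements $n\mathbf e+w$ with $n\ge1$ and $w\in T$, the index being $n|T|$. By the orbit-stabilizer theorem, $\sum_{w\in T}|Q^{n\mathbf e+w}|=|T|N_n$, where $N_n$ is the number of $T$-orbits fixed by $n\mathbf e$. Hence $\log\zeta_H(z)=\sum_{n\ge1}N_n(m(H)z^{|T|})^n/n$, which gives the product.
\end{proof}

The next result is the key to Theorem~\ref{main}.

\begin{proposition}\label{divisibility}
If $K\in\cU(H)$, then $t(H)$ divides $t(K)$ and
\[
m(H)^{t(K)/t(H)}\ \text{ divides }\ m(K).
\]
If moreover $K=H+\Z\mathbf v$ and $\alpha^{\mathbf v}$ is ergodic on $X^H$, then $\h(K)=\h(H)$.
\end{proposition}

\begin{proof}
By adjoining a basis of $K/H$ one element at a time, we may assume that $K/H$ is infinite cyclic, generated by $\mathbf v$. Choose a splitting
\[
\Z^d/H=\Z^{k-1}\oplus\Z\mathbf e\oplus T
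\]
in which $\mathbf v=n\mathbf e+w$ with $n\ge1$ and $w\in T$. Then $\Z^d/K=\Z^{k-1}\oplus T'$, where $T'=(\Z\mathbf e\oplus T)/\Z\mathbf v$ has order $n|T|$. Put $Y=X^H$, $Y'=X^K$ and $m=m(H)$. We must show that $m^n$ divides $m(K)$, with equality in the ergodic case. A finite group with an ergodic automorphism is trivial, so for $k=1$ both claims follow from Lemma~\ref{rankone}. Assume that $k\ge2$.

For finite $B\subset\Z^{k-1}$, let $Y[B]$ be the restriction of $Y$ to the strip $B\times(\Z\mathbf e\oplus T)$. This is a group shift over $\Z\mathbf e\oplus T$ with alphabet $A^B$. Let $Z(B)=Y[B]^{\mathbf v}$, viewed as a subgroup of $A^{B\times T'}$; it contains $Y'_{B\times T'}$. By Lemma~\ref{boxes}, $m^{r|B|}$ divides $|Y_{B\times[0,r)\times T}|$ for every $r$. Applying~\eqref{valuation} to $Y[B]$ shows that $m^{|B|}$ divides $m(Y[B])$. By Lemma~\ref{rankone},
\begin{equation}\label{strip}
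m^{n|B|}\ \text{ divides }\ |Z(B)|.
\end{equation}

Fix a cube $C=[0,s)^{k-1}$. There is a $\rho$ such that, whenever $B$ contains the $\rho$-neighbourhood of $C$, every element of $Z(B)$ restricts to an element of $Y'_{C\times T'}$. Indeed, otherwise one pattern outside $Y'_{C\times T'}$ would occur in points of $Y$ that are $\mathbf v$-periodic on arbitrarily wide strips about $C$. A limit of these points would lie in $Y'$, which is impossible. The same $\rho$ serves for all translates of $C$.

Now partition $B=[0,rs)^{k-1}$ into $r^{k-1}$ translates of $C$. All but $O(r^{k-2})$ of them have their $\rho$-neighbourhood in $B$. So $Z(B)$ embeds in a product of $r^{k-1}$ copies of $Y'_{C\times T'}$ and $O(r^{k-2})$ copies of $A$, where the constants depend on $s$. By~\eqref{strip} and Lagrange's theorem, for every prime $p$,
\[
n(rs)^{k-1}\nu_p(m)\le r^{k-1}\nu_p(|Y'_{C\times T'}|)+O(r^{k-2}).
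\]
Divide by $(rs)^{k-1}$, let $r\to\infty$, and then let $s\to\infty$ using~\eqref{valuation} for $Y'$. This gives $n\nu_p(m)\le\nu_p(m(K))$, as required.

If $\alpha^{\mathbf v}$ is ergodic on $Y$, the quotient $Q$ of $Y[B]$ is trivial, so $|Z(B)|=m(Y[B])^n$. With $B=[0,r)^{k-1}$, Lemma~\ref{boxes} gives
\[
m(K)^{r^{k-1}}\le|Y'_{B\times T'}|\le m(Y[B])^n\le|Y_{[0,r)^k\times T}|^{n/r}=m^{nr^{k-1}}e^{O(r^{k-2})}.
\]
Hence $m(K)\le m^n$.
\end{proof}

When $X$ is abelian and $H=\{0\}$, the convergence along $\cL_d$ implied by the next statement goes back to Lind, Schmidt and Ward~\cite[Sec.~7]{LSW}.

\begin{corollary}\label{continuity}
For every $H\in\cS$ we have $\h\ge\h(H)$ on $\cU(H)$. The function $\h$ is continuous, so \textup{(C)} holds.
\end{corollary}

\begin{proof}
The inequality follows from Proposition~\ref{divisibility}, so it remains to prove upper semicontinuity. Given $\varepsilon>0$, choose a finite non-empty $B\subset\Z^d/H$ with $\log|(X^H)_B|\le(\h(H)+\varepsilon)|B|$. If $K$ is close enough to $H$, then $K\supset H$ and $B$ maps bijectively onto a set $B'\subset\Z^d/K$. Since $X^K\subset X^H$, we have $|(X^K)_{B'}|\le|(X^H)_B|$.

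Shearer's inequality~\cite{CGFS} states that if each point of a finite set $D$ lies in at least $b$ of the subsets $D_i$, then $|\mathcal F|^b\le\prod_i|\mathcal F_{D_i}|$ for any $\mathcal F\subset A^D$. Each point of a finite set $D\subset\Z^d/K$ lies in $|B|$ of the translates $x+B'$ with $x\in D-B'$. Therefore
\[
\log|(X^K)_D|\le\frac{|D-B'|}{|B|}\log|(X^K)_{B'}|\le|D-B'|(\h(H)+\varepsilon).
\]
Taking for $D$ the boxes of Lemma~\ref{boxes} gives $\h(K)\le\h(H)+\varepsilon$.
\end{proof}

\section{The zeta function for expansive actions on zero-dimensional groups}\label{zerodim}

We use the P\'olya--Carlson theorem~\cite{Carlson} in the following form. A power series with integer coefficients and radius of convergence $1$ either has the unit circle as a natural boundary, or is a rational function whose poles are roots of unity.

\begin{proof}[Proof of Theorem~\ref{main}]
The formula for $\g$ follows from Corollary~\ref{continuity} and~\eqref{rates}. Let $\cH$ be the set of subgroups $H$ of corank one with $\h(H)>\g$. By Proposition~\ref{continuation} and Corollary~\ref{factor}, $\zeta_\alpha$ is meromorphic and without zeros on $|z|<e^{-\g}$, and its poles there are exactly those of the functions $\zeta_H$ with $H\in\cH$.

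Suppose first that $\cH$ is infinite. Each $\cH_\varepsilon$ is finite, so $\h(H)\to\g$ along $\cH$. On any set where $t$ is bounded, the bounded function $\h=(\log m)/t$ takes finitely many values. A subset of $\cH$ on which $t$ is bounded therefore lies in some $\cH_\varepsilon$, and so $t(H)\to\infty$ along $\cH$. Each $H\in\cH$ gives $t(H)$ equally spaced poles on $|z|=e^{-\h(H)}$. These accumulate at every point of $|z|=e^{-\g}$, which is thus a natural boundary.

Now suppose that $\cH$ is finite. By Corollary~\ref{continuity}, the set $\{\h\ge\g\}$ is open as well as closed. Its complement is compact, so $\h\le\g-\kappa$ there for some $\kappa>0$. The set
\[
\cV=\{\h\ge\g\}\setminus\bigcup_{H\in\cH}\cU(H)
\]
is also open and closed. Put $c_n=e^{-\g n}a_n(\cV)$ and $C(z)=\sum_{n\ge1} c_nz^n$. The sets $\cU(H)$, $H\in\cH$, have finite pairwise intersections, so
\[
\frac{z\zeta_\alpha'(z)}{\zeta_\alpha(z)}-\sum_{H\in\cH}\frac{z\zeta_H'(z)}{\zeta_H(z)}-C(e^{\g}z)
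\]
extends holomorphically to $|z|<e^{-\g+\kappa}$. As each $\zeta_H$ is rational, it suffices to prove that the unit circle is a natural boundary for $C$.

Every $J\in\cV$ of positive corank has $\h(J)=\g$. This has two consequences. First, $\h(\Lambda)\to\g$ as $[\Lambda]\to\infty$ in $\cV$, by compactness and continuity. Hence $c_n\le e^{o(n)}$. Second, cover $\cV$ by finitely many sets $\cU(J)$ with $J\in\cV$. All but finitely many $\Lambda\in\cV\cap\cL_d$ lie in some $\cU(J)$ with $\h(J)=\g$, and for these
\[
e^{-\g[\Lambda]}\nfix(\Lambda)=\frac{m(\Lambda)}{m(J)^{t(\Lambda)/t(J)}}
\]
is an integer by Proposition~\ref{divisibility}. So $c_n\in\Z$ for all large $n$.

Choose $J_0$ of corank $k\ge2$ with $\h(J_0)=\g$, and put $t=t(J_0)$. Then $\cU(J_0)\subset\{\h\ge\g\}$, and Lemma~\ref{neighbourhood} gives
\begin{equation}\label{lower}
c_n\ge t^ks_k(n/t)-\sum_{H\in\cH}t(H)\ge n-O(1)\qquad\text{whenever }t\mid n.
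\end{equation}
Thus $C$ has radius of convergence $1$.

If the unit circle is not a natural boundary for $C$, then $C$ is rational with poles at roots of unity. So there are a multiple $q$ of $t$ and a polynomial $P\in\mathbb{Q}[x]$ with $c_n=P(n)$ for all large multiples $n$ of $q$. Fix such an $n$, large enough for Lemma~\ref{congruence}. The number $N=e^{\g n}=m(J_0)^{n/t}$ is an integer, and
\[
N^\ell c_{n\ell}\equiv Nc_n\pmod\ell
\]
for all large primes $\ell$. By Fermat's little theorem, $c_n\equiv P(n\ell)\equiv P(0)\pmod\ell$ for all large primes $\ell$. Hence $c_n=P(0)$. This holds for all large multiples $n$ of $q$, contradicting~\eqref{lower}.
\end{proof}

\begin{example}[A non-mixing action of $\Z^3$]\label{three}
Let $\Z^3$ act on $\mathbb{F}_2^{\Z^2}$, with $\mathbf e_1,\mathbf e_2$ acting by the shifts and $\mathbf e_3$ acting trivially. Then $\h(\alpha)=0$, while $\h(\Z\mathbf e_3)=\log2$ is the largest value the alphabet allows. The natural boundary is $|z|=1/2$.
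\end{example}

\begin{example}[A factor of a full shift]\label{four}
Let $d\ge4$, and let $\alpha$ be the shift action on
\[
X=\{(x,y)\in(\mathbb{F}_2\times\mathbb{F}_2)^{\Z^d}:
x_{\mathbf n+\mathbf e_2}-x_{\mathbf n}=y_{\mathbf n+\mathbf e_1}-y_{\mathbf n}\text{ for all }\mathbf n\}.
\]
Summing along paths in each plane parallel to $H=\Z\mathbf e_1+\Z\mathbf e_2$ shows that $X$ is the image of the full shift $\mathbb{F}_2^{\Z^d}$ under
\[
w\mapsto(w_{\mathbf n+\mathbf e_1}-w_{\mathbf n},\ w_{\mathbf n+\mathbf e_2}-w_{\mathbf n})_{\mathbf n}.
\]
So $\alpha$ is mixing and $\h(\alpha)\le\log2$. Equality holds because $x$ is unconstrained. On the other hand, $X^H$ is the full shift on four symbols over $\Z^{d-2}$. Hence $\g=\log4$. The natural boundary is $|z|=1/4$, whereas the conjecture predicts $|z|=1/2$.
\end{example}

\begin{proof}[Proof of Corollary~\ref{lind}]
By~\eqref{rates}, $\g_1(\alpha)=\h(\alpha)$. The criterion and the case $d=2$ now follow from Theorem~\ref{main}. If $d=3$, the non-zero subgroups of rank at most $d-2$ are the groups $\Z\mathbf v$. When $\alpha$ is mixing each $\alpha^{\mathbf v}$ with $\mathbf v\neq0$ is ergodic, so $\h(\Z\mathbf v)=\h(\alpha)$ by Proposition~\ref{divisibility}. Examples~\ref{three} and~\ref{four} give the remaining assertions.
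\end{proof}

\section{The zeta function for a non-expansive action}\label{nonexp}

Ward~\cite{Ward} prescribed the growth rate of periodic points of a single automorphism by using a prime congruent to $1$ modulo $n$ for each period $n$. We adapt this idea, spreading the periods over subgroups of $\Z^2$ that interact very little. We need one fact about primes, a form of Hoheisel's theorem for progressions~\cite[Sec.~1.2]{TZ}:
\begin{itemize}
\item[(P)] for all sufficiently large $x$ and all $2\le n\le(\log x)^2$, the interval $(x-x^{3/4},x]$ contains a prime congruent to $1$ modulo $n$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{wild}]
Let $n_0$ be a large absolute constant. For $m\ge n_0$, put $j_m=\lfloor\sqrt m\rfloor$ and
\[
\Lambda_m=\{(a,b)\in\Z^2:a+j_mb\equiv0\pmod m\},
\]
a subgroup of index $m$. We shall choose primes $p_m\equiv1\pmod m$ with $p_m\le2^m$. Given $p=p_m$, take $\xi\in\mathbb{F}_p^\times$ of order $m$. Let $M_m$ be the local ring $\mathbb{F}_p[s]_{(s)}$, made into an $R_2$-module by letting $u_1$ act as $\xi(1+s)$ and $u_2$ as $\xi^{j_m}(1+s^2)$. Let $\alpha$ be dual to $M=\bigoplus_{m\ge n_0}M_m$. As $M$ is a countable torsion group, $X=\widehat M$ is metrizable and zero-dimensional.

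If $(a,b)\notin\Lambda_m$, then $u_1^au_2^b-1$ acts on $M_m$ as a unit. If $(a,b)\in\Lambda_m\setminus\{0\}$, it acts as $(1+s)^a(1+s^2)^b-1$. This has order of vanishing
\[
\min\{p^{\nu_p(a)},\,2p^{\nu_p(b)}\}
\]
at $s=0$, because the two entries, when finite, have different parity. In particular, $u_1^au_2^b-1$ is injective on $M$ for all $(a,b)\ne0$, so $\alpha$ is mixing~\cite[Sec.~6]{Schmidt}.

Let $[\Lambda]=n$. By duality, $\nfix(\Lambda)$ is the index in $M$ of $\sum_{(a,b)\in\Lambda}(u_1^au_2^b-1)M$. Thus
\begin{equation}\label{product}
\nfix(\Lambda)=\prod_{m:\ \Lambda\subset\Lambda_m}p_m^{e_m(\Lambda)},
\qquad e_m(\Lambda)=\min\{P_1,2P_2\},
\end{equation}
where $P_1,P_2$ are the largest powers of $p_m$ with $\Lambda\subset P_1\Z\times P_2\Z$. Only divisors $m$ of $n$ occur in~\eqref{product}. Since $P_1P_2$ divides $n$, we have $e_m(\Lambda)\le\sqrt{2n}$, and $e_m(\Lambda)=1$ unless $p_m\mid n$.

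Let $\nfix^-(\Lambda)$ be the part of~\eqref{product} with $m<n$. We claim that
\begin{equation}\label{old}
\nfix^-(\Lambda)\le2^{3n/5}\qquad\text{for }n\ge n_0,
\end{equation}
whichever primes $p_m\le2^m$ are used. Let $\tau(n)$ be the number of divisors of $n$. The factors with $p_m\mid n$ contribute at most $n^{\tau(n)\sqrt{2n}}$. The other factors with $m\le2n^{3/4}$ contribute at most $2^{2\tau(n)n^{3/4}}$. Next suppose that $\Lambda\subset\Lambda_m\cap\Lambda_{m'}$ with $m<m'$. The index $D$ of $\Lambda_m+\Lambda_{m'}$ divides $m$, $m'$ and $j_{m'}-j_m$. If $j_m\ne j_{m'}$ then $D\le\sqrt n$, and otherwise $D\le m'-m\le2\sqrt n$. So
\[
mm'=D\,[\Lambda_m\cap\Lambda_{m'}]\le2n^{3/2}.
\]
Hence at most one factor remains, and it is at most $2^m\le2^{n/2}$. Altogether $\log_2\nfix^-(\Lambda)\le n/2+O(n^{4/5})$ with an absolute constant, which proves~\eqref{old}.

We now choose the primes inductively. The number $x_n=2^{n-1}/\nfix^-(\Lambda_n)$ depends only on the $p_m$ with $m<n$, and $2^{2n/5-1}\le x_n\le2^{n-1}$. If $n_0$ is large enough, (P) supplies a prime $p_n\equiv1\pmod n$ in $(x_n-x_n^{3/4},x_n]$. Among the subgroups of index $n$, only $\Lambda_n$ has a factor with $m=n$ in~\eqref{product}, and that factor is $p_n$. Therefore
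\[
\sum_{[\Lambda]=n}\nfix(\Lambda)=p_n\nfix^-(\Lambda_n)+O(n^22^{3n/5})=2^{n-1}+O(2^{9n/10}).
\]
It follows that the series for $\log\zeta_\alpha(z)+\frac12\log(1-2z)$ converges for $|z|<2^{-9/10}$.
\end{proof}

\section{The zeta function for principal actions}\label{princ}

Let $\alpha$ be the expansive principal action defined by $f$. The divisibility of Section~\ref{periodic} is no longer available, and we use Fourier analysis in its place. The function $\log|f|$ is real-analytic on the unit torus, so its Fourier coefficients $\phi(\mathbf v)$ satisfy
\begin{equation}\label{tail}
\sum_{\|\mathbf v\|\ge R}|\phi(\mathbf v)|=O(e^{-\delta R})
\end{equation}
for some $\delta>0$. The number $\nfix(\Lambda)$ is the absolute value of the determinant of multiplication by $f$ on $\Z[\Z^d/\Lambda]$. Hence
\[
\nfix(\Lambda)=\prod_{\chi\in\widehat{\Z^d/\Lambda}}|f(\chi)|=e^{[\Lambda]\h(\Lambda)},
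\qquad\text{where }\ \h(H)=\sum_{\mathbf v\in H}\phi(\mathbf v).
\]
By~\eqref{tail}, this function $\h$ is continuous on $\cS$, so (C) holds.

\begin{lemma}\label{principalfactor}
For every $H$ of corank one, $\zeta_H$ is rational.
\end{lemma}

\begin{proof}
Write $\Z^d/H=\Z\mathbf e\oplus T$. Each character $\chi$ of $T$ specializes $f$ to a Laurent polynomial $f_\chi$ in one variable, with no roots on the unit circle. If $\Lambda/H$ is generated by $n\mathbf e+w$, then $\nfix(\Lambda)=\prod_\chi\prod_{\omega^n\chi(w)=1}|f_\chi(\omega)|$. A non-zero root $\beta$ of $f_\chi$ contributes $|\beta^n-\overline\chi(w)|$ to this product. Thus
\[
\nfix(\Lambda)=\mu^n\prod_{i\in I}|1-\mu_i^n\chi_i(w)|,
\]
where $\mu>0$ depends only on $H$, and $(\mu_i,\chi_i)$ is $(\beta,\chi)$ or $(\beta^{-1},\overline\chi)$, chosen so that $|\mu_i|<1$. The family of these pairs is stable under complex conjugation, and each $1-\mu_i^n\chi_i(w)$ has positive real part. So the absolute values may be removed. Expanding the product and averaging over $w$ gives
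\[
\zeta_H(z)=\prod_{S}\Bigl(1-\mu z^{|T|}\prod_{i\in S}\mu_i\Bigr)^{(-1)^{|S|+1}},
\]
where $S$ runs over the subsets of $I$ with $\prod_{i\in S}\chi_i=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{principal}]
Proposition~\ref{continuation} and Lemma~\ref{principalfactor} give the meromorphic continuation. Give each $\Lambda$ the \emph{weight} $e^{-\g[\Lambda]}\nfix(\Lambda)$, and let $b_n$ be the total weight of the subgroups of index $n$. The series $B(z)=\sum b_nz^n$ satisfies $B(e^{\g}z)=z\zeta_\alpha'(z)/\zeta_\alpha(z)$, so it extends meromorphically to the unit disc. We show that the unit circle is a natural boundary for $B$.

Write $\|H\|$ for the largest successive minimum of $H\in\cS$, with $\|\{0\}\|=0$. A non-zero $H$ has a basis of vectors of norm at most $d\|H\|$. Its covolume in its real span lies between $t(H)$ and $\|H\|^{\rank H}$. So for $R\ge2$ there are at most $R^{O(1)}$ subgroups with $\|H\|\le R$, and each has $t(H)\le R^d$.

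Let $\cH$ be the set of subgroups $H$ of corank one for which $\varepsilon_H=\h(H)-\g$ is positive. The vectors of such an $H$ that are shorter than $\|H\|$ generate a subgroup of corank at least $2$. By~\eqref{tail},
\begin{equation}\label{excess}
\varepsilon_H=O(e^{-\delta\|H\|}).
\end{equation}
We may therefore partition $\cH=\cH'\cup\cH''$ so that $\cH''$ is finite and $\varepsilon_H\le\frac\delta2\|H\|^{1-d}$ for all $H\in\cH'$.

Let $k\ge2$ be the largest corank of a subgroup at which $\h=\g$. The subgroups of corank $k$ at which $\h=\g$ form a compact discrete set, so there are finitely many, say $J_1,\dots,J_s$. By compactness, there is a $\kappa>0$ such that $\h\le\g-\kappa$ on all other subgroups of corank at least $k$.

Let $n$ be large and put $R=(2/\delta)\log n$. For $\Lambda$ of index $n$, let $\Lambda^\flat$ be the intersection of $\Lambda$ with the real span of its vectors of norm less than $R$. Then $\Lambda\in\cU(\Lambda^\flat)$ and $\|\Lambda^\flat\|<R$. Since $n>R^d$, the corank of $\Lambda^\flat$ is positive. By~\eqref{tail}, the weight of $\Lambda$ is
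\[
e^{n(\h(\Lambda^\flat)-\g)}(1+O(1/n)).
\]
Lemma~\ref{neighbourhood} shows that only $O(n^{k-3/2})$ subgroups $\Lambda$ of index $n$ have $\Lambda^\flat$ of corank less than $k$. These include all $\Lambda\in\cU(J_i)$ with $\Lambda^\flat\ne J_i$. We distinguish four cases.
\begin{enumerate}
\item If $\Lambda^\flat$ is one of the $J_i$, the weight is $1+O(1/n)$.
\item If $\Lambda^\flat$ is any other subgroup of corank at least $k$, the weight is $O(e^{-\kappa n})$.
\item If $\Lambda^\flat\notin\cH$ has corank less than $k$, the weight is $O(1)$.
\item Let $H\in\cH$ with $\|H\|<R$, and let $\Lambda\in\cU(H)$ have index $n$. Comparing covolumes shows that every vector of $\Lambda\setminus H$ has norm at least $n\|H\|^{1-d}>R$. So $\Lambda^\flat=H$. If $H\in\cH'$, then by~\eqref{tail} the weight is
\[
e^{n\varepsilon_H}\bigl(1+O(ne^{-\delta n\|H\|^{1-d}})\bigr)=e^{n\varepsilon_H}+O(1).
\]
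\end{enumerate}
The condition $\|H\|<R$ says that $n>e^{\delta\|H\|/2}$. Let $n_H$ be the least multiple of $t(H)$ with this property. Adding the four cases and summing over $n$, we obtain
\begin{equation}\label{decomposition}
B=B_0+B_1+B_2+B_3.
\end{equation}
Here $B_0$ is the contribution of $\cH''$, which is rational by Lemma~\ref{principalfactor}; the series $B_3$ has coefficients $O(n^{k-3/2})$; and
\[
B_1(z)=\sum_{H\in\cH'}\frac{t(H)(e^{\varepsilon_H}z)^{n_H}}{1-(e^{\varepsilon_H}z)^{t(H)}},
\qquad
B_2(z)=\sum_{i=1}^st(J_i)^k\sum_{n\ge1}s_k(n)z^{nt(J_i)}.
\]

By~\eqref{excess}, the numbers $n_H\varepsilon_H$ are bounded. Also $t(H)\le\|H\|^{d-1}$, and the number of $H$ with $n_H\le x$ grows at most like a power of $\log x$. So the series for $B_1$ defines a meromorphic function on the unit disc. A term with a pole at $z_0$ has residue $-z_0$ there, so poles of different terms do not cancel. If $t$ is unbounded on $\cH'$, the poles of $B_1$, and hence those of $B$, accumulate at every point of the unit circle. The theorem follows in that case.

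Suppose instead that $t\le t_0$ on $\cH'$. Let $\omega$ be a root of unity of order greater than $t_0$ that is not a pole of $B_0$. The denominators in $B_1(r\omega)$ are bounded away from zero, uniformly in $H$ and $0<r<1$. Therefore, as $r\uparrow1$,
\[
B_0(r\omega)=O(1),\quad B_1(r\omega)=O((1-r)^{-1}),\quad B_3(r\omega)=O((1-r)^{1/2-k}).
\]
For a positive integer $q$, the quantity $(1-r)^k\sum_{j\ge1}j^{k-1}(r\omega)^{jq}$ tends to $(k-1)!/q^k$ if $\omega^q=1$, and to $0$ otherwise. Its modulus is at most
\[
\frac{(k-1)!\,r^q}{(1+r+\dots+r^{q-1})^k}\le(k-1)!\,(k/q)^k.
\]
Since $\sum_n s_{k-1}(n)n^{-k}<\infty$, the identity~\eqref{hermite} and dominated convergence give
\[
\lim_{r\uparrow1}(1-r)^kB_2(r\omega)=(k-1)!\sum_{i=1}^s\ \sum_{n:\ \omega^{nt(J_i)}=1}\frac{s_{k-1}(n)}{n^k}>0.
\]
By~\eqref{decomposition}, $|B(r\omega)|\to\infty$. Such points $\omega$ are dense in the unit circle, so $B$ has no meromorphic continuation across any arc.
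\end{proof}

\begin{example}[A mixing action on a connected group]\label{connected}
Let $d\ge3$ and $f=3+u_1$. The module $R_d/(f)\cong\Z[\frac13][u_2^{\pm1},\dots,u_d^{\pm1}]$ is a domain of characteristic zero in which $u^{\mathbf n}\ne1$ for $\mathbf n\ne0$. So $X$ is connected, and $\alpha$ is mixing and expansive. The value $\h(H)$ is the mean of $\log|3+u_1|$ over the annihilator of $H$. It equals $\log3$ at $H=\{0\}$, and attains its maximum $\log4$ at $H=\Z\mathbf e_1$. The natural boundary is therefore $|z|=1/4$, whereas the conjecture predicts $|z|=1/3$.
\end{example}

\end{document}
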